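\documentclass[10pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\usepackage{hyperref}

\newtheorem{lemma}{Lemma}
\newtheorem{proposition}[lemma]{Proposition}
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem{corollary}[lemma]{Corollary}
\newtheorem{definition}[lemma]{Definition}
\theoremstyle{definition}
\newtheorem{remark}[lemma]{Remark}

\newcommand{\C}{\mathbb{C}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\g}{\mathfrak{g}}
\newcommand{\n}{\mathfrak{n}}
\newcommand{\h}{\mathfrak{h}}
\newcommand{\fa}{\mathfrak{a}}
\newcommand{\fb}{\mathfrak{b}}
\newcommand{\fc}{\mathfrak{c}}
\newcommand{\fs}{\mathfrak{s}}
\newcommand{\ft}{\mathfrak{t}}
\newcommand{\fu}{\mathfrak{u}}
\newcommand{\N}{\mathcal{N}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\wt}{\vartriangleright}
\newcommand{\bt}{\blacktriangleright}
\DeclareMathOperator{\Der}{Der}
\DeclareMathOperator{\Out}{Out}
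\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\rk}{rk}
\newcommand{\GL}{\mathrm{GL}}

\begin{document}
\setlength{\parindent}{0pt}
\setlength{\parskip}{3pt}
\title{\textbf{Deformations of post-Lie products and Vergne's conjecture\\ on the variety of nilpotent Lie algebras}}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle
\vspace{-1.5cm}

\begin{abstract}
\noindent
Vergne's conjecture asserts that, for large $n$, no Lie algebra is rigid in the variety $\N_n$ of $n$-dimensional complex nilpotent Lie algebras. We prove the conjecture for all Lie algebras that need at least five generators. It follows that each nilpotency class contains only finitely many rigid algebras. We also prove the conjecture for filiform Lie algebras of every dimension $n\geq 12$, which completes the filiform case. Our deformations can be described as varying a post-Lie product while its Lie bracket stays fixed, and passing to the subadjacent Lie algebra. To show that they cannot all be trivial, we study the projective space of ideals of codimension one by means of vector bundles on curves and a purity argument. The conjecture remains open for non-filiform Lie algebras with two, three or four generators.
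\end{abstract}

\tableofcontents

\section*{Introduction}

The variety $\N_n$ of nilpotent Lie brackets on $\C^n$ was studied by M.~Vergne in \cite{Vergne}. The orbits of $\GL_n$ on it are the isomorphism classes, and a nilpotent Lie algebra is called \emph{rigid in $\N_n$} if its orbit is Zariski open. For $n\leq 6$ the variety is irreducible and has an open orbit \cite{Seeley}, whereas $\N_7$ has none \cite{GA,BCC}. \emph{Vergne's conjecture}, which dates from 1970, states that $\N_n$ has no open orbit for $n\geq 8$; see \cite{MJ} for this formulation. The problem is raised again in \cite{BT2}.

The same name is often given to the weaker statement that no nilpotent Lie algebra is rigid in the variety of \emph{all} Lie algebras. The criteria of R.~Carles \cite{Carles} and of F.~Grunewald and J.~O'Halloran \cite{GO} concern that statement. They produce deformations which are not nilpotent, and so they give no information on $\N_n$. For $\N_n$ itself, the known results cover small dimensions and special families. P.~Tirao and S.~Vera \cite{TV} treated filiform Lie algebras up to dimension $11$, using explicit descriptions of the irreducible components, and one example of dimension $13$ is treated in \cite{HTV}. J.~Barrionuevo and P.~Tirao \cite{BT1,BT2} constructed nilpotent deformations of Lie algebras with an abelian factor, of graph Lie algebras, and of certain other graded Lie algebras.

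The deformations we use can be phrased in the setting of A.~Rivezzi, A.~Sciandra and T.~Weber \cite{RSW}. They deform a post-Lie product while keeping the Lie bracket fixed, and the subadjacent structure is then deformed as well. A nilpotent Lie algebra $\n$ is a subadjacent Lie algebra in many ways: each ideal $\h$ of codimension one presents it as the subadjacent algebra of a post-Lie product on $\h\oplus\C$. Every derivation of $\h$ gives an unobstructed deformation of this product. The resulting deformations of $\n$ are those of \cite{GO}. The difficulty is that such a deformation can be trivial through an isomorphism which moves $\h$. We therefore consider all the ideals at once. They form a projective space of dimension $d-1$, where $d=\dim\n/[\n,\n]$ is the minimal number of generators of $\n$.

The main result of this article is that
\[
\n\ \text{rigid in}\ \N_n\quad\Longrightarrow\quad d\leq 4
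\]
(Theorem~\ref{thm:main}). In particular, Vergne's conjecture holds for Lie algebras of nilpotency class at most $c$ as soon as $n>4^c$ (Corollary~\ref{cor:class}). Our second result is that no filiform Lie algebra of dimension $n\geq12$ is rigid in $\N_n$ (Theorem~\ref{thm:filiform}). Together with \cite{TV}, this settles the filiform case in all dimensions. We do not prove the whole conjecture: the non-filiform Lie algebras with $d\in\{2,3,4\}$ are not covered.

After the preliminaries of Section~\ref{sec:prelim}, we deform the product by nilpotent derivations in Section~\ref{sec:nilpotent}. If $\n$ is rigid, every ideal of codimension one either has a large torus of automorphisms or moves in a large family of isomorphic ideals (Proposition~\ref{prop:leaf}). Such a family contains no complete curve through its general points, unless the ideals are abelian (Proposition~\ref{prop:curve}). In Section~\ref{sec:semisimple} we deform the product by semisimple derivations. This leads out of $\N_n$, and a purity argument shows that the ideals with a large torus lie on countably many curves (Proposition~\ref{prop:purity}). These three facts are incompatible when $d\geq5$. Section~\ref{sec:filiform} deals with filiform Lie algebras, and Section~\ref{sec:outlook} with the remaining cases.

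\section{Preliminaries}\label{sec:prelim}

All Lie algebras are complex and finite-dimensional. We write $\g'=[\g,\g]$, $Z(\g)$ for the center, and $\Out(\g)=\Der(\g)/\ad\g$. For a linear form $\gamma$ and a vector $v$, the map $y\mapsto\gamma(y)v$ is denoted by $\gamma\otimes v$. The variety of all Lie brackets on $\C^n$ is $\mathcal L_n$. Throughout, $\n=(\C^n,\mu)$ is nilpotent, and
\[
V=\n/\n',\qquad d=\dim V.
\]
We let $\PP$ be the projective space of lines in $V^*$, and use the same letter for a point of $\PP$ and for a linear form representing it. The ideals of codimension one of $\n$ are the kernels $\h_\alpha$, $\alpha\in\PP$. The word \emph{rigid} always means rigid in $\N_n$.

\subsection{Post-Lie products with a fixed bracket}

\begin{definition}[\cite{Vallette}]
A \textbf{post-Lie product} on a Lie algebra $\g$ is a bilinear map $\wt$ such that
\[
[u,v]_\wt:=[u,v]+u\wt v-v\wt u
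\]
is a Lie bracket and $u\mapsto u\wt(-)$ is a Lie algebra morphism $(\g,[\cdot,\cdot]_\wt)\to\Der(\g)$. The Lie algebra $(\g,[\cdot,\cdot]_\wt)$ is called \textbf{subadjacent}.
\end{definition}

Let $\h=\h_\alpha$ and choose $x\in\n$ with $\alpha(x)=1$. Let $\g$ be the direct sum of the Lie algebras $\h$ and $\C x$, and extend each $D\in\Der(\h)$ to $\g$ by $Dx=0$. Then
\[
u\wt_D v:=\alpha(u)Dv
\]
is a post-Lie product on $\g$. Its subadjacent bracket $\mu_D$ is the semidirect product in which $x$ acts on $\h$ by $D$. In particular, $\mu=\mu_D$ for $D=\ad x|_\h$.

\begin{remark}
For any $E\in\Der(\h)$, the map $u\bt v=\alpha(u)Ev$ is an infinitesimal post-Lie structure on $(\g,\wt_D)$ in the sense of \cite{RSW}. It is unobstructed, because $\wt_D+t\bt$ equals $\wt_{D+tE}$. On subadjacent brackets we obtain
\begin{equation}\label{eq:deformation}
\mu_{D+tE}=\mu_D+t\,\alpha\wedge E,\qquad (\alpha\wedge E)(u,v):=\alpha(u)Ev-\alpha(v)Eu,
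\end{equation}
which is the linear deformation of \cite{GO}.
\end{remark}

\subsection{Borel subalgebras of derivations}\label{sec:borel}

Let $\h$ be a nilpotent Lie algebra. Let $B=T\ltimes U$ be a Borel subgroup of the identity component of $\Aut(\h)$, with Lie algebra $\fb=\ft\oplus\fu$, and put $\rk\h=\dim T$. Every ideal of $\Der(\h)$ consisting of nilpotent endomorphisms lies in $\fu$. This applies in particular to $\ad\h$. We set
\[
\fa:=\fu/([\fu,\fu]+\ad\h).
\]
The group $B$ acts on $\fa$ through $T$. We denote by $\rho(\h)$ the dimension of the span of the weights of $T$ on $\fa$. These weights span the same space as the weights on $\fu/\ad\h$, since $\fa$ is the abelianization of this nilpotent Lie algebra. They also span the same space as the weights on $\Out(\h)$, since the remaining nonzero weights are negatives of roots. Therefore
\begin{equation}\label{eq:t0}
\ft_0:=\{E\in\ft : E\text{ acts trivially on }\Out(\h)\}\quad\text{has dimension}\quad\rk\h-\rho(\h).
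\end{equation}

\begin{definition}
An element $D\in\fu$ is \textbf{general} if $\fb$ is the only Borel subalgebra of $\Der(\h)$ containing it, and its image in $\fa$ has a nonzero component in every weight space. A point $\alpha\in\PP$ is \textbf{general} if $\ad x|_{\h_\alpha}$, for $x\notin\h_\alpha$, is general in some Borel subalgebra of $\Der(\h_\alpha)$.
\end{definition}

The first condition says that $D$ is a regular nilpotent element in the reductive quotient of $\Der(\h)$. Hence the general elements form a dense open subset of $\fu$. Whether $\alpha$ is general does not depend on the choice of $x$.

\subsection{Two results from commutative algebra}

\begin{theorem}[Macaulay, Eagon--Northcott \cite{EN}]\label{thm:EN}
Let $S$ be a Noetherian local ring of dimension $d>0$. If the cokernel of a map $S^{q}\to S^{p}$ is nonzero and of finite length, then $q\geq p+d-1$.
\end{theorem}

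An algebra $A$ over a Noetherian local ring $(R,\mathfrak m)$ is a \emph{balanced big Cohen--Macaulay algebra} if $\mathfrak mA\neq A$ and every system of parameters of $R$ is a regular sequence on $A$.

\begin{theorem}[Hochster--Huneke \cite{HH}]\label{thm:HH}
Let $R\to R'$ be a local homomorphism of complete Noetherian local domains containing a field. There are balanced big Cohen--Macaulay algebras $A$ over $R$ and $A'$ over $R'$, and a ring homomorphism $A\to A'$ compatible with $R\to R'$.
\end{theorem}

\section{Deformations by nilpotent derivations}\label{sec:nilpotent}

\subsection{A lower bound for the derivation algebra}

\begin{lemma}\label{lem:der}
Let $\n$ be non-abelian and let $\h$ be an ideal of codimension one. Then
\[
\dim\Der(\n)\geq n+d-1+\rk\h-\rho(\h).
\]
\end{lemma}

\begin{proof}
Let $M$ be the centralizer of $\n'$ in $\n$. It is a nonzero module over the abelian Lie algebra $V$, which acts nilpotently, and $H^0(V,M)=Z(\n)$. Thus $M^*$ is a module of finite length over the local ring of $\mathrm{Sym}(V)$ at the origin. Its minimal presentation has $\dim H^0(V,M)$ generators and $\dim H^1(V,M)$ relations. By Theorem~\ref{thm:EN},
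\[
\dim H^1(V,M)\geq\dim Z(\n)+d-1.
\]
The cocycles in $Z^1(V,M)$ are the derivations of $\n$ which vanish on $\n'$, and the inner ones among them are the coboundaries. Hence $\mathcal D:=Z^1(V,M)+\ad\n$ has dimension at least $n+d-1$. Every element of $\mathcal D$ is nilpotent on $\n'$.

Write $\n=\h\oplus\C x$ and let $E\in\ft_0$. Then $[E,\ad x|_\h]=\ad v|_\h$ for some $v\in\h$, which we choose linearly in $E$. Setting $\widetilde Ex=v$ extends $E$ to a derivation $\widetilde E$ of $\n$. By \eqref{eq:t0}, it suffices to show that $\widetilde E\notin\mathcal D$ when $E\neq0$.

Suppose otherwise. Then $E$ is both semisimple and nilpotent on $\n'$, so it vanishes there. Since $E\neq0$, it has an eigenvector $\gamma\in(\h/\h')^*$ with eigenvalue $c\neq0$. Choose $0\neq z\in Z(\n)\cap\n'$. The derivation $\gamma\otimes z$ of $\h$ has $E$-weight $c$, so it is inner, because $E\in\ft_0$. Write $\gamma\otimes z=\ad w|_\h$ with $Ew=cw$. Then $w\notin\n'$. The map $\gamma\otimes w$ is also a derivation of $\h$, since
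\[
[\gamma(y)w,y']+[y,\gamma(y')w]=\gamma(y)\gamma(y')z-\gamma(y')\gamma(y)z=0.
\]
It has weight $2c$, so it is inner too. This gives $w\in\h'\subseteq\n'$, a contradiction.
\end{proof}

\subsection{Families of isomorphic ideals}

The next result is a dimension count of the kind used by Carles \cite{Carles}, carried out inside $\N_n$.

\begin{proposition}\label{prop:leaf}
Let $\n$ be rigid and non-abelian, let $\alpha\in\PP$, and put $\h=\h_\alpha$. There is an irreducible closed subset $Y_\alpha\subseteq\PP$ containing $\alpha$ with the following properties.
\begin{itemize}
\item[(i)] $\dim Y_\alpha\geq\dim\Der(\n)-n-\rk\h\geq d-1-\rho(\h)$.
\item[(ii)] A dense open subset of $Y_\alpha$ consists of general points $\beta$ with $\h_\beta\cong\h$.
\item[(iii)] The set $\partial Y_\alpha=\{\beta\in Y_\alpha:\h_\beta\not\cong\h\}$ is closed, and $\dim\Der(\h_\beta)>\dim\Der(\h)$ for all $\beta\in\partial Y_\alpha$.
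\end{itemize}
\end{proposition}

\begin{proof}
Choose $x$ with $\alpha(x)=1$ and a Borel subalgebra with $\ad x|_\h\in\fu$. By Engel's theorem, $\mu_D$ is nilpotent for every $D\in\fu$. By rigidity, the set of $D\in\fu$ with $\mu_D\cong\mu$ is open. The variety
\[
\Gamma=\{(D,g)\in\fu\times\GL_n : g\cdot\mu_D=\mu\}
\]
is a principal $\Aut(\n)$-bundle over this set. It is therefore smooth of dimension $\dim\fu+\dim\Der(\n)$. Let $\Gamma_0$ be its component through $(\ad x|_\h,1)$. The pairs with $D$ general form a dense open subset $\Gamma_1\subseteq\Gamma_0$. Define $\pi\colon\Gamma_0\to\PP$ by $\h_{\pi(D,g)}=g(\h)$, and let $Y_\alpha$ be the closure of its image. Then $\alpha\in Y_\alpha$, and (ii) holds because $\pi(\Gamma_1)$ is constructible and dense.

A point $(D,g)\in\Gamma_1$ over $\beta$ is determined by the vector $gx\in\n$ and the isomorphism $g|_\h\colon\h\to\h_\beta$. Once $gx$ is fixed, $g|_\h$ must carry $\fb$ to the unique Borel subalgebra containing $\ad(gx)|_{\h_\beta}$. So $g|_\h$ lies in a single coset of the normalizer of $\fb$ in $\Aut(\h)$. The fibers of $\pi|_{\Gamma_1}$ thus have dimension at most $n+\dim\fu+\rk\h$. This gives the first inequality in (i), and the second is Lemma~\ref{lem:der}.

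Finally, a local choice of bases of the $\h_\beta$ maps open subsets of $Y_\alpha$ into the closure of the orbit of $\h$ in $\mathcal L_{n-1}$. The boundary of this orbit is closed and consists of orbits of smaller dimension. This proves (iii).
\end{proof}

\subsection{Complete curves of isomorphic ideals}

\begin{proposition}\label{prop:curve}
Let $C$ be a smooth connected projective curve and let $C\to\PP$ be a non-constant morphism. Suppose that all the corresponding ideals are isomorphic to one Lie algebra $\h$, and that all but finitely many points of $C$ map to general points. Then $\h$ is abelian.
\end{proposition}

\begin{proof}
The ideals form a subbundle $H$ in an exact sequence
\[
0\to H\to\n\otimes\OO_C\to L\to0,
\]
where $L$ is a line bundle of positive degree. We have $\n'\otimes\OO_C\subseteq H$, and the fibers of $H$ span $\n$. The isomorphisms from $\h$ to the fibers of $H$ form a principal $\Aut(\h)$-bundle. After passing to a finite \'etale cover of $C$, we may reduce its structure group to the identity component.

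The Borel subalgebras containing the adjoint action of $\n$ on the fibers of $H$ form a closed subvariety of the associated bundle of flag varieties. This subvariety has a single point over all but finitely many points of $C$, so it contains a section. We obtain a reduction of the structure group to $B$.

For a $B$-module $M$, let $M_C$ be the associated vector bundle, so that $\h_C=H$. The degree of the line bundle attached to a character $\beta$ of $T$ is linear in $\beta$. Hence it equals $\beta(\lambda)$ for some $\lambda\in\ft$. From now on, \emph{weights} are eigenvalues of $\lambda$. The bundle $M_C$ is filtered by line bundles whose degrees are the weights of $M$. We shall use the following three facts.
\begin{itemize}
\item[(a)] If all weights of $M$ are negative, then $M_C$ has no nonzero section.
\item[(b)] If all weights of $M$ are nonnegative, then every quotient bundle of $M_C$ has nonnegative degree.
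\item[(c)] A subbundle of a trivial bundle has degree at most $0$, with equality only if it is constant.
\end{itemize}

The adjoint action induces a map $L\to\fa_C$. Its component in each weight space of $T$ is nonzero, by generality. Therefore all weights of $\fa$ are at least $\deg L>0$. It follows that all weights of $\fu/\ad\h$ are positive, that is,
\begin{equation}\label{eq:positive}
\fu=\ad\h+\fu_{>0}.
\end{equation}

By \eqref{eq:positive}, $J:=\h'+\h_{\geq0}$ is a $B$-submodule of $\h$. By (a), applied to $\h/J$, we have $\n'\otimes\OO_C\subseteq J_C$. The subbundle $J_C/(\n'\otimes\OO_C)$ of $V\otimes\OO_C$ is a quotient of $(J/\h')_C$. By (b) and (c) it is constant. Thus $J_C=J^\circ\otimes\OO_C$ for an ideal $J^\circ$ of $\n$.

We claim that $J$ has weight zero. Let $K\subseteq J$ be maximal among the $B$-submodules of weight zero. By (c), $K_C=K^\circ\otimes\OO_C$ for a subspace $K^\circ$. This subspace is normalized by all fibers of $H$, so it is an ideal of $\n$. Suppose $K\neq J$, and let $M$ be the $B$-module of $\h$-invariants in $J/K$. By \eqref{eq:positive}, both $M_{>0}$ and $M_{\geq0}$ are $B$-submodules. Since $M_C$ is a subbundle of the trivial bundle with fiber $J^\circ/K^\circ$, fact (c) gives $M_{>0}=0$. Hence $M_0$ is a $B$-submodule. By Engel's theorem, $J^\circ/K^\circ$ has a nonzero $\n$-invariant vector, and this is a nonzero section of $M_C$. By (a) we get $M_0\neq0$. This contradicts the maximality of $K$ and proves the claim.

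Consequently $\h=\h_0\oplus\h_{<0}$ and $\h'\subseteq\h_0$. It follows that $[\h_{<0},\h]\subseteq\h'\cap\h_{<0}=0$. Since $\deg H<0$, there is a nonzero weight vector $v\in\h_{<0}$, and $v\in Z(\h)\setminus\h'$.

Suppose that $\h$ is not abelian. Then there is a linear form $\gamma\neq0$ vanishing on $\h'+Z(\h)$, and $\gamma$ has weight zero. The derivation $\gamma\otimes v$ belongs to $\Hom\bigl(\h/(\h'+Z(\h)),Z(\h)\bigr)$. This is an ideal of $\Der(\h)$ consisting of maps of square zero, so $\gamma\otimes v\in\fu$. But $\gamma\otimes v$ has negative weight, and it is not inner because $v\notin\h'$. This contradicts \eqref{eq:positive}.
\end{proof}

\section{Deformations by semisimple derivations}\label{sec:semisimple}

\subsection{Semisimple parts up to inner derivations}

Fix a nonzero vector $w=(w_1,\dots,w_n)\in\mathbb Z^n$. Let $\mathcal S_w\subseteq\mathcal L_n\times(\C^n)^*$ be the closed $\GL_n$-stable subvariety of pairs $(\nu,\chi)$ such that
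\[
\chi\circ\nu=0,\qquad \det(X-\ad_\nu v)=\prod_{j=1}^n\bigl(X-w_j\chi(v)\bigr)\quad\text{for all }v\in\C^n.
\]
For such a pair, $\nu$ is nilpotent if and only if $\chi=0$.

Choose a polynomial $P$ with $P(X)\equiv m\bmod(X-m)^{n+1}$ for all $m\in\{0,w_1,\dots,w_n\}$. Then $P(X)=XQ(X)$, where $X^n$ divides $Q$. For $(\nu,\chi)\in\mathcal S_w$ and vectors $a,a'$ with $\chi(a)=\chi(a')=1$, set
\[
E_a:=P(\ad_\nu a),\qquad u(a,a'):=\int_0^1Q\bigl(\ad_\nu(a'+\tau(a-a'))\bigr)(a-a')\,d\tau.
\]
Both expressions are polynomial in $\nu,a,a'$. The operator $E_a$ is the semisimple part of $\ad_\nu a$, so it is a derivation. That it is independent of $a$ up to inner derivations is familiar from Mal'cev's splitting of solvable Lie algebras. We need a version that holds in families.

\begin{lemma}\label{lem:cocycle}
For $(\nu,\chi)\in\mathcal S_w$ and $\chi(a)=\chi(a')=\chi(a'')=1$, we have
\[
E_a-E_{a'}=\ad_\nu u(a,a'),\qquad u(a,a')+u(a',a'')=u(a,a'').
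\]
\end{lemma}

\begin{proof}
Put $\fs=(\C^n,\nu)$ and $\mathbb A=\{\chi=1\}$. Consider the $\fs$-valued polynomial $1$-form $\theta_b(\delta)=Q(\ad b)\delta$ on $\mathbb A$. Then $u(a,a')$ is the integral of $\theta$ along a segment. So it suffices to find, near each $a\in\mathbb A$, a holomorphic map $F$ to $\fs$ with $dF=\theta$ and $E_b=E_a+\ad F(b)$.

Write $\fs=\fc\oplus\fs_*$, where $\fc$ is the kernel and $\fs_*$ the image of $E_a$. Then $\fs_*\subseteq\fs'\subseteq\ker\chi$. For $c\in\fc\cap\mathbb A$, the operator $\ad c$ preserves the eigenspaces of $E_a$. Its eigenvalues on each of them lie in the finite set $\{w_j\}$ and depend continuously on $c$. Since $\fc\cap\mathbb A$ is connected and contains $a$, we get $E_c=E_a$.

The map $(\xi,c)\mapsto b=gc$, where $g=\exp(\ad\xi)$, is a local isomorphism from $\fs_*\times(\fc\cap\mathbb A)$ to $\mathbb A$ at $(0,a)$. Form the semidirect product $\fs\rtimes\C e$ in which $e$ acts by $E_a$, and put $F(b)=ge-e\in\fs$. Then
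\[
E_b=gE_ag^{-1}=\ad(ge)|_\fs=E_a+\ad F(b).
\]
Along a path, write $\dot gg^{-1}=\ad\eta$ with $\eta\in\fs$. We have $\dot F=[\eta,ge]=-E_b\eta$ and $\dot b=[\eta,b]+g\dot c$. Moreover, $Q(\ad c)$ vanishes on $\fc$, because $\ad c$ is nilpotent there. Hence
\[
\theta_b(\dot b)=-P(\ad b)\eta+g\,Q(\ad c)\dot c=-E_b\eta=\dot F.\qedhere
\]
\end{proof}

\subsection{A purity result}

\begin{definition}\label{def:mixed}
A point $\alpha\in\PP$ is \textbf{mixed} if there are $x$ with $\alpha(x)=1$, a Borel subalgebra $\ft\oplus\fu$ of $\Der(\h_\alpha)$ with $D:=\ad x|_{\h_\alpha}\in\fu$, and an element $E\in\ft$ with integer eigenvalues, such that the following holds. The image of $D$ in $\fa$ is $D_0+D_1$, where $D_0\neq0$ lies in the kernel and $D_1\neq0$ lies in the image of the action of $E$ on $\fa$.
\end{definition}

\begin{proposition}\label{prop:purity}
If $\n$ is rigid, the mixed points are contained in a countable union of closed subsets of $\PP$ of dimension at most one.
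\end{proposition}

\begin{proof}
For $0\neq w\in\mathbb Z^n$, let $W_w$ be the variety of pairs $(\alpha,E)\in(V^*\setminus0)\times\End(\C^n)$ such that
\[
(\mu+t\,\alpha\wedge E,\ t\alpha)\in\mathcal S_w\qquad\text{for all }t\in\C.
\]
Take $\alpha,x,D,E$ as in Definition~\ref{def:mixed}, put $\h=\h_\alpha$, and extend $E$ by $Ex=0$. For the bracket $\mu_{D+tE}$ of \eqref{eq:deformation}, the element $cx+y$ with $y\in\h$ acts on $\h$ by $ctE+cD+\ad y\in ctE+\fu$. Hence $(\alpha,E)\in W_w$, where $w$ lists the eigenvalues of $E$ on $\C^n$. Let $W$ be an irreducible component of $W_w$ containing $(\alpha,E)$. There are only countably many possible $W$, so it is enough to prove that the image of $W$ in $\PP$ has dimension at most one. Suppose that it has dimension at least two.

\emph{Step 1: a family in which the nilpotent locus has large codimension.}
Let $\widetilde Z$ be the closure of the $\GL_n$-saturation of
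\[
\{(\mu+t\,\beta\wedge E',\ t\beta,\ [\beta]):(\beta,E')\in W,\ t\in\C\}\subseteq\mathcal S_w\times\PP^{n-1},
\]
and let $Z$ be its image in $\mathcal S_w$. Both are irreducible. The projection $\widetilde Z\to Z$ is injective where $\chi\neq0$, so they have the same dimension. Let $O$ be the orbit of $(\mu,0)$. The proper closed subset $\{\chi=0\}$ of $\widetilde Z$ contains a subset mapping onto $O$ with fibers of dimension at least two. Therefore $\dim Z\geq\dim O+3$. By rigidity, the locus $\{\chi=0\}$ in $Z$ coincides with $O$ near $(\mu,0)$. So this locus has codimension at least three there.

\emph{Step 2: gluing the semisimple parts.}
The arc $t\mapsto(\mu_{D+tE},t\alpha)$ defines a local homomorphism from the completed local ring of $Z$ at $(\mu,0)$ to $\C[[t]]$. It factors through the quotient $R$ by some minimal prime. The completed local ring is equidimensional, so $\dim R=\dim Z$. Thus the functions $\chi(v)$, $v\in\C^n$, generate an ideal of height at least three in $R$.

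Put $v_1=x$. The function $f_1=\chi(v_1)$ maps to $t$, so it is nonzero in $R$. By prime avoidance we can choose $v_2,v_3\in\C^n$ such that the three functions $f_i=\chi(v_i)$ are part of a system of parameters of $R$. Let $A\to A'$ be as in Theorem~\ref{thm:HH} for $R\to\C[[t]]$. Then $f_1,f_2,f_3$ is a regular sequence on $A$, and so the \v Cech complex
\begin{equation}\label{eq:cech}
0\to A\to\bigoplus_iA_{f_i}\to\bigoplus_{i<j}A_{f_if_j}\to A_{f_1f_2f_3}
\end{equation}
is exact.

Set $a_i=v_i/f_i$. The identities of Lemma~\ref{lem:cocycle} for the $a_i$ hold at all points of the relevant open subsets of the reduced variety $Z$. They therefore hold over the corresponding localizations of $A$. In particular, the vectors $u(a_i,a_j)$ form a \v Cech cocycle. By \eqref{eq:cech}, there are $u_i\in(A_{f_i})^n$ with $u(a_i,a_j)=u_i-u_j$. The matrices $E_{a_i}-\ad_\nu u_i$ then agree on overlaps. By \eqref{eq:cech} again, they come from a single matrix with entries in $A$.

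\emph{Step 3: restriction to the arc.}
Apply $A\to A'$. The element $t$ is a non-zero-divisor and a non-unit in $A'$. We obtain a vector $cx+y$, with $c\in A'[t^{-1}]$ and $y\in\h\otimes A'[t^{-1}]$, such that
\[
\mathcal E:=E_{x/t}-\ad(cx+y)
\]
has entries in $A'$. Here both terms refer to the bracket $\mu_{D+tE}$. On $\h$, the operator $E_{x/t}$ is the semisimple part of $E+t^{-1}D$, and $\ad(cx+y)$ equals $c(D+tE)+\ad y$. Hence $\mathcal E|_\h$ lies in $\fb\otimes A'[t^{-1}]$. Since its entries are in $A'$, it lies in $\fb\otimes A'$.

Now project to $\fb/([\fu,\fu]+\ad\h)=\ft\ltimes\fa$. This projection comes from a morphism of algebraic groups, so it respects Jordan decompositions. For $t\neq0$, the element $E+t^{-1}D_1$ is conjugate to $E$ and commutes with $D_0$. It is therefore the semisimple part of $E+t^{-1}(D_0+D_1)$. The image of $\mathcal E|_\h$ is consequently
\[
(1-ct)E+(t^{-1}-c)D_1-cD_0.
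\]
As $E,D_0,D_1$ are linearly independent, both $c$ and $t^{-1}-c$ belong to $A'$. So $t$ is a unit in $A'$, a contradiction.
\end{proof}

\begin{corollary}\label{cor:curves}
If $\n$ is rigid and non-abelian, the set $\{\alpha\in\PP:\rho(\h_\alpha)\geq2\}$ is contained in a countable union of closed subsets of dimension at most one.
\end{corollary}

\begin{proof}
Let $\rho(\h_\alpha)\geq2$. Then $\fa$ has two linearly independent weights, and some cocharacter $E$ of $T$ is annihilated by the first but not by the second. Hence every general point $\beta$ with $\h_\beta\cong\h_\alpha$ is mixed. By Proposition~\ref{prop:leaf}(ii), a dense open subset of $Y_\alpha$ is covered by the closed sets of Proposition~\ref{prop:purity}. An irreducible complex variety is not a countable union of proper closed subsets. So $Y_\alpha$, and with it $\alpha$, lies in one of these sets.
\end{proof}

\subsection{Lie algebras with at least five generators}

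\begin{theorem}\label{thm:main}
A complex nilpotent Lie algebra which is rigid in $\N_n$ is generated by at most four elements.
\end{theorem}

\begin{proof}
Suppose that $\n$ is rigid and $d\geq5$. First, $\n$ has no abelian ideal $\h$ of codimension one. Otherwise rigidity would give $\mu\cong\mu_D$ for a regular nilpotent endomorphism $D$ of $\h$, and then $d=2$. In particular, $\n$ is non-abelian.

By Corollary~\ref{cor:curves}, there are points $\alpha\in\PP$ with $\rho(\h_\alpha)\leq1$. Among them, choose one for which $\dim\Der(\h_\alpha)$ is maximal. Proposition~\ref{prop:leaf}(i) gives
\[
\dim Y_\alpha\geq d-2\geq3.
\]
By Proposition~\ref{prop:leaf}(iii) and maximality, $\rho(\h_\beta)\geq2$ for every $\beta\in\partial Y_\alpha$. Since $\partial Y_\alpha$ is closed, Corollary~\ref{cor:curves} gives $\dim\partial Y_\alpha\leq1$.

Intersect $Y_\alpha$ with $\dim Y_\alpha-1\geq2$ generic hyperplanes. The result is a projective curve disjoint from $\partial Y_\alpha$. All but finitely many of its points lie in the open set of Proposition~\ref{prop:leaf}(ii). Proposition~\ref{prop:curve} applies to the normalization of one of its components, and shows that $\h_\alpha$ is abelian. This is a contradiction.
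\end{proof}

\begin{corollary}\label{cor:class}
If $n>4^c$, no Lie algebra of nilpotency class at most $c$ is rigid in $\N_n$. In particular, for each $c$ there are only finitely many isomorphism classes of rigid nilpotent Lie algebras of class $c$, over all dimensions.
\end{corollary}

\begin{proof}
By Witt's formula, a Lie algebra of class at most $c$ with four generators has dimension at most $\sum_{k=1}^c4^k/k\leq4^c$. Each variety $\N_n$ has only finitely many open orbits.
\end{proof}

\section{Filiform Lie algebras}\label{sec:filiform}

\subsection{Adapted bases and derivations}

Recall that $\n$ is \emph{filiform} if it has nilpotency class $n-1$. In this case $d=2$ and $\PP=\PP^1$. Throughout this section $\n$ is filiform and $n\geq12$.

By \cite{Vergne}, $\n$ has an \emph{adapted basis} $e_1,\dots,e_n$. Write $F_k=\langle e_k,\dots,e_n\rangle$, with $F_k=0$ for $k>n$. The defining conditions are that $[e_1,e_i]=e_{i+1}$ for $2\leq i<n$, that $e_n$ is central, and that for $i,j\geq2$
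\begin{equation}\label{eq:adapted}
[e_i,e_j]\in F_{i+j}\quad\text{if }i+j\neq n+1,\qquad [e_i,e_{n+1-i}]=(-1)^i\varepsilon\,e_n,
\end{equation}
where $\varepsilon\in\C$. We have $\n'=F_3$.

Let $D=\ad e_1|_{F_2}$. For a polynomial $p$, define on $F_2$ the alternating map
\[
\delta_p(u,v):=p(D)[u,v]-[p(D)u,v]-[u,p(D)v].
\]
We abbreviate $\delta_j=\delta_{X^j}$. The Leibniz rule gives, for $j\geq1$,
\begin{equation}\label{eq:defect}
\delta_j(u,v)=\sum_{0<i<j}\binom ji[D^iu,D^{j-i}v],
\end{equation}
which involves only the bracket of $F_3$. Let $\kappa$ be the dimension of the space of $p\in\langle X^2,\dots,X^{n-2}\rangle$ with $\delta_p=0$.

\begin{lemma}\label{lem:kappa}
We have $\dim\Der(\n)\geq n-1+\kappa$ and $\kappa\geq3$.
\end{lemma}

\begin{proof}
If $\delta_p=0$, then $p(D)$ extends to a derivation of $\n$ killing $e_1$. The only inner derivations killing $e_1$ are the multiples of $\ad e_1$, and $\dim\ad\n=n-1$. This proves the first inequality.

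By \eqref{eq:adapted} and \eqref{eq:defect}, $\delta_{n-3}=\delta_{n-2}=0$. Now let $p\in\langle X^{n-5},X^{n-4}\rangle$. Then $\delta_p(e_i,e_j)=0$ for $i+j\geq7$, and $\delta_p(e_2,e_3)\in\C e_n$. Also $\delta_p(e_2,e_4)=D\delta_p(e_2,e_3)=0$. So $\delta_p=0$ is a single linear condition on this two-dimensional space.
\end{proof}

\subsection{Non-rigidity}

The cocycles in the last step of the next proof belong to the family introduced by Vergne \cite{Vergne}, which is also used in \cite{TV}. Proposition~\ref{prop:leaf} reduces the question of their triviality to a graded ideal.

\begin{theorem}\label{thm:filiform}
No filiform Lie algebra of dimension $n\geq12$ is rigid in $\N_n$.
\end{theorem}

\begin{proof}
Suppose that $\n$ is rigid, and consider the ideal $\h=\h_\alpha=\C e_1+F_3$. It is generated by $e_1$ and $e_3$, so $\rk\h\leq2$. Proposition~\ref{prop:leaf}(i) and Lemma~\ref{lem:kappa} give
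\begin{equation}\label{eq:kappa}
2\leq\kappa-1\leq\dim Y_\alpha+\rk\h\leq1+\rk\h.
\end{equation}
Hence $\rk\h\geq1$ and $\kappa\leq4$. In particular $F_3$ is not abelian, since otherwise $\kappa=n-3$ by \eqref{eq:defect}.

\emph{Step 1: the ideal $\h$ is graded.}
The lower central series of $\h$ is $\h,F_4,F_5,F_6,\dots$, and $F_3$ is the centralizer of $F_4/F_6$ in $\h$. So a maximal torus $T$ of $\Aut(\h)$ preserves $F_3$ and $F_4$. Choose eigenvectors $e_1'\in e_1+F_3$ and $e_3'\in F_3\setminus F_4$. Choose $e_2'\in F_2$ with $[e_1',e_2']=e_3'$, and put $e_{i+1}'=[e_1',e_i']$. This is again an adapted basis, with the same subspaces $F_k$ for $k\geq2$. We use it from now on and drop the primes. The inequalities \eqref{eq:kappa} hold for the new basis as well.

The torus acts on $e_1$ with some weight $a$, and on $e_i$, $i\geq3$, with weight $b+(i-3)a$. If $e_{i+j+c}$ occurs in $[e_i,e_j]$ for some $i,j\geq3$, then $b=(c+3)a$. Since $F_3$ is not abelian and $T$ is nontrivial, we conclude that $\rk\h=1$ and that there is a single integer $c$ with
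\[
[e_i,e_j]\in\C e_{i+j+c}\qquad\text{for all }i,j\geq3.
\]
Now \eqref{eq:kappa} gives $\kappa=3$ and $Y_\alpha=\PP^1$.

Suppose that $\varepsilon\neq0$. Then $c=-1$, and by \eqref{eq:adapted} the only nonzero brackets in $F_3$ are $[e_i,e_{n+1-i}]=(-1)^i\varepsilon e_n$. For odd $j$ we have $\sum_{0<i<j}(-1)^i\binom ji=0$, so $\delta_j=0$ by \eqref{eq:defect}. This applies to $j=3,5,7,9$ and gives $\kappa\geq4$, which is false. Hence $\varepsilon=0$ and $c\geq0$. If $c\geq1$, then $\delta_j=0$ for $n-5\leq j\leq n-2$, and again $\kappa\geq4$. Therefore $c=0$, and $\h$ is graded by $\deg e_i=i$.

\emph{Step 2: a consequence of rigidity.}
Let $\psi$ be an alternating bilinear map with $\psi(e_1,\cdot)=0$ and $\psi(e_i,e_k)\in\C e_{i+k+j}$ for a fixed $j\geq3$, where $e_m=0$ for $m>n$. Assume that $\mu+t\psi$ is a Lie bracket for all $t$. We claim that
\begin{equation}\label{eq:line}
\psi|_{F_3\times F_3}\ \text{is a multiple of}\ \delta_j|_{F_3\times F_3}.
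\end{equation}
The brackets $\mu+t\psi$ are nilpotent. By rigidity, for small $t$ there are $g_t\in\GL_n$, holomorphic in $t$, with $g_0=1$ and $g_t\cdot(\mu+t\psi)=\mu$. The ideal $g_t(\h)$ of $\n$ is close to $\h$. Since $Y_\alpha=\PP^1$ and $\partial Y_\alpha$ is closed, $g_t(\h)$ is isomorphic to $\h$. So the curve $(\mu+t\psi)|_\h$ stays in one $\GL(\h)$-orbit for small $t$. It follows that $\psi|_\h$ is the coboundary of some $f\in\End(\h)$.

Because $\h$ is graded, we may take $f$ homogeneous of degree $j$. After subtracting a multiple of $\ad e_j$, we may assume $f(e_1)=0$. Then $\psi(e_1,\cdot)=0$ says that $f$ commutes with $D$ on the cyclic $\C[D]$-module $F_3$. So $f|_{F_3}$ is a multiple of $D^j$, which proves \eqref{eq:line}.

\emph{Step 3: two families of deformations.}
In each of the following definitions, the values on the pairs of basis vectors not listed are zero, up to skew-symmetry. In each case the listed values show that $D\psi(u,v)=\psi(Du,v)+\psi(u,Dv)$ on $F_2$. Hence the Jacobi identity for $\mu+t\psi$ holds on all triples containing $e_1$.

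First take $\psi(e_3,e_4)=e_n$ and $\psi(e_2,e_5)=-e_n$, of degree $n-7$. The Jacobi identity holds on triples in $F_2$ for degree reasons. So \eqref{eq:line} applies. As $\delta_{n-7}(e_i,e_k)=0$ for $i+k>7$, it gives
\begin{equation}\label{eq:nonzero}
\delta_{n-7}(e_3,e_4)\neq0.
\end{equation}

Next, for $(p,q,r)\in\C^3$, take the following map of degree $n-9\geq3$:
\begin{align*}
\psi(e_2,e_3)&=p\,e_{n-4}, & \psi(e_2,e_4)&=p\,e_{n-3}, & \psi(e_2,e_5)&=(p-q)e_{n-2},\\
\psi(e_2,e_6)&=(p-2q)e_{n-1}, & \psi(e_2,e_7)&=(p-3q+r)e_n, & \psi(e_3,e_4)&=q\,e_{n-2},\\
\psi(e_3,e_5)&=q\,e_{n-1}, & \psi(e_3,e_6)&=(q-r)e_n, & \psi(e_4,e_5)&=r\,e_n.
\end{align*}
For $i,k,l\geq2$, the Jacobiator of $\mu+t\psi$ on $(e_i,e_k,e_l)$ has its linear term in $F_{i+k+l+n-9}$, and its quadratic term is zero. The only possibly nonzero value is on $(e_2,e_3,e_4)$. It has the form $t\,\ell(p,q,r)e_n$ for a linear form $\ell$.

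For $(p,q,r)=(1,0,0)$, the deformation leaves the bracket of $F_3$ unchanged and adds $tD^{n-7}$ to $\ad e_2|_{F_3}$. Hence $\ell(1,0,0)e_n=\pm\delta_{n-7}(e_3,e_4)$, which is nonzero by \eqref{eq:nonzero}. So for every $(q,r)$ there is a $p$ such that $\mu+t\psi$ is a Lie bracket for all $t$. The restrictions of these maps $\psi$ to $F_3\times F_3$ form a two-dimensional space. This contradicts \eqref{eq:line}.
\end{proof}

The dimensions $9$, $10$ and $11$ are treated in \cite{TV}, where the earlier cases $7$ and $8$ are also recalled. We therefore obtain the following result.

\begin{corollary}
The variety $\N_n$ contains a rigid filiform Lie algebra only if $n\leq6$.
\end{corollary}

\section{Outlook}\label{sec:outlook}

We close with two questions that our results leave open.

\textbf{Lie algebras with few generators}: a counterexample to Vergne's conjecture must be non-filiform and have two, three or four generators. The open orbits in dimensions $2\leq n\leq6$ have two generators, so the best possible form of Theorem~\ref{thm:main} would replace four by two. For $d=4$, the proof stops at a projective surface $Y_\alpha$ with $\rho(\h_\alpha)=1$ whose boundary contains a curve. To exclude it, one could look for a version of Proposition~\ref{prop:purity} which allows $D_0=0$.

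\textbf{Varieties of bounded nilpotency class}: the deformations $\mu_D$ may increase the nilpotency class. Indeed, Theorem~\ref{thm:main} has no analogue for the variety of Lie algebras of class at most $k$, in which the free $k$-step nilpotent Lie algebras are rigid. Barrionuevo and Tirao \cite{BT2} ask whether an algebra of class $k$ can be rigid among those of class at most $k+1$. A version of Proposition~\ref{prop:leaf} that controls the class of $\mu_D$ would be a natural first step.

\end{document}
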